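\documentclass[a4paper]{article}

\usepackage[utf8]{inputenc}
\usepackage[width=15cm,height=22cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{lemma}[proposition]{Lemma}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\sphere}{\mathbb{S}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\step}[2]{\par\medskip\noindent\emph{\textbf{Step #1.} #2}}

\title{Small-time local control of a Schr\"odinger equation: \\
a short proof of the quadratic dichotomy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
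Consider a bilinear Schr\"odinger equation on an interval, with Neumann boundary
conditions, whose linearization at the ground state misses one complex direction.
Beauchard, Marbach and Perrin showed that a single coefficient decides whether it is
small-time locally controllable. We give a short, self-contained proof of their
theorem, of their drift estimate and of their two cost estimates, under the same
hypotheses.

One elementary resolvent bound controls both the quadratic term and the nonlinear
remainder, and yields the negative result. For the positive result, we drive a high
mode at resonance. The quadratic term then becomes an affine function of the phase of
the envelope, so that reaching the lost direction amounts to solving a $2\times2$
linear system.
\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\bigskip
\noindent\textbf{MSC classes:} 93B05, 93C20, 35Q41

\section{Introduction}

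This note concerns the bilinear control system
\begin{equation}\label{eq:psi}
\begin{cases}
i\partial_t\psi=-\partial_x^2\psi-u(t)\mu(x)\psi & \quad\text{in }(0,T)\times(0,1),\\
\partial_x\psi(t,0)=\partial_x\psi(t,1)=0 & \quad\text{for }t\in(0,T),\\
\psi(0,x)=1 & \quad\text{for }x\in(0,1).
\end{cases}
\end{equation}
The dipole moment $\mu\in H^2((0,1);\R)$ is given once and for all, and a
\emph{control} is a function $u\in L^2((0,T);\R)$. Beauchard, Marbach and
Perrin~\cite{BMP} settled the small-time local controllability of~\eqref{eq:psi} when
one mode is absent from the linearized equation. Our purpose is to prove their result
by simpler means.

\subsection{Notations and well-posedness}

Let $A=-\partial_x^2$ with domain $H^2_N:=\{f\in H^2((0,1);\C)\mid f'(0)=f'(1)=0\}$.
It has the eigenvalues $\lambda_j=(j\pi)^2$, $j\in\N=\{0,1,\dots\}$, with orthonormal
eigenfunctions $\varphi_0=1$ (the ground state) and $\varphi_j=\sqrt2\cos(j\pi x)$
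for $j\ge1$. For a function $f$ of $x$ and a control $u$, we always write
\[
f_j:=\langle f,\varphi_j\rangle=\int_0^1f\varphi_j
\qquad\text{and}\qquad
v(t):=\int_0^tu .
\]
The symbol $\|\cdot\|$ is the $L^2$ norm, on $(0,1)$ or on $(0,T)$, and $\sphere$ is
the unit sphere of $L^2((0,1);\C)$. We set $\langle j\rangle=(1+j^2)^{1/2}$ and
$\widehat g(\omega)=\int_\R g(t)e^{-i\omega t}\dd t$. Constants hidden in $\lesssim$
or $O(\cdot)$ depend only on $\mu$ and on the index $k$ introduced below. Constants
$C_T$ may also depend on $T$, and may vary from line to line.

The solution of the linearized equation is
\begin{equation}\label{eq:Psi}
\Psi(t):=i\int_0^te^{-iA(t-s)}u(s)\mu\dd s,
\quad\text{that is,}\quad
\Psi_j=i\mu_jI_ju,
\quad\text{where}\quad
I_jg(t):=\int_0^te^{-i\lambda_j(t-s)}g(s)\dd s .
\end{equation}
The next statement is classical~\cite{BL}. A proof is included in
Appendix~\ref{sec:WP}.

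\begin{proposition}\label{p:WP}
For each control $u$, system \eqref{eq:psi} has exactly one mild solution in
$C^0([0,T];L^2)$. It lies in $C^0([0,T];H^2_N\cap\sphere)\cap H^1((0,T);L^2)$, and
$\Psi\in C^0([0,T];H^2_N)$. If $T\le1$ and $\|u\|\le1$, then
\begin{equation}\label{eq:strong}
\|\psi-1\|_{L^\infty H^2}\lesssim\|u\|
\qquad\text{and}\qquad
\|\psi-1-\Psi\|_{L^\infty H^2}\lesssim\|u\|^2 .
\end{equation}
\end{proposition}

\subsection{Main result}

\begin{definition}
System \eqref{eq:psi} is \emph{small-time locally controllable} (STLC) if, for all
$T,\eps>0$, the set of final states $\{\psi(T)\mid\|u\|\le\eps\}$ is a neighborhood of
$\varphi_0$ in $H^2_N\cap\sphere$, for the $H^2$ topology.
\end{definition}

From now on, $k\in\N$ is an index such that $\mu_k=0$. Thus $\Psi_k=0$ for every
control. Set
\[
a_k:=\sum_{j\in\N}\Big(\lambda_j-\frac{\lambda_k}2\Big)
\langle\mu,\varphi_j\rangle\langle\varphi_j,\mu\varphi_k\rangle .
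\]
The following dichotomy is \cite[Theorem 1.5]{BMP}.

\begin{theorem}\label{thm:main}
Suppose that $\mu\in H^2((0,1);\R)$ and $k\in\N$ satisfy
$\langle\mu,\varphi_k\rangle=0$.
\begin{enumerate}
\item If $a_k\ne0$, then STLC fails for \eqref{eq:psi}.
\item If $a_k=0$, then STLC holds for \eqref{eq:psi} provided that
\begin{equation}\label{eq:hyp}
\inf_{j\in\N\setminus\{k\}}\langle j\rangle^2|\langle\mu,\varphi_j\rangle|>0 .
\end{equation}
\end{enumerate}
\end{theorem}

We prove both items in their quantitative forms, \cite[Theorems 1.7 and 1.9]{BMP}. In
the first one we obtain the factor $T^{1/2}$, where the proof in \cite{BMP} gives
$T^{1/8}$.

\begin{theorem}\label{thm:negative}
In the setting of the first item, there are $T^*,C>0$ such that, whenever $0<T<T^*$
and $\|u\|\le1$,
\begin{equation}\label{eq:drift}
\Big|\langle\psi(T)-\varphi_0,\varphi_k\rangle+ia_k\|v\|^2\Big|
\le CT^{1/2}\|v\|^2+C\|\psi(T)-\varphi_0\|^2 .
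\end{equation}
\end{theorem}

\begin{theorem}\label{thm:positive}
In the setting of the second item, there are $T^*,C>0$ with the following property.
For each $T\in(0,T^*)$, there are $\delta,C_T>0$ such that every
$\psi^*\in H^2_N\cap\sphere$ with $\|\psi^*-\varphi_0\|_{H^2}\le\delta$ is reached at
time $T$ by a control satisfying
\begin{align}
\label{eq:cost1}
\|u\|&\le C_T|\langle\psi^*,\varphi_k\rangle|^{1/2}+C_T\|\psi^*-\varphi_0\|_{H^2},\\
\label{eq:cost2}
\|v\|&\le C\Big(\frac{|\Re\langle\psi^*,\varphi_k\rangle|}{T^2}\Big)^{1/2}
+C\Big(\frac{|\Im\langle\psi^*,\varphi_k\rangle|}{T}\Big)^{1/2}
+C_T\|\psi^*-\varphi_0\| .
\end{align}
\end{theorem}

\subsection{Heuristic and comparison with previous results}

\subsubsection{The quadratic term}

Theorem~\ref{thm:negative} is a PDE version of an obstruction due to
Sussmann~\cite{Sussmann}. For Dirichlet boundary conditions, such results were proved
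by Coron~\cite{Coron}, Beauchard and Morancey~\cite{BM}, and
Bournissou~\cite{BournissouQuad}. As in~\cite{BM}, when $v(T)=0$, the quadratic part
of the lost component is
\[
\int_0^Te^{-i\lambda_k(T-t)}\big(-ia_kv^2+v\,Kv\big)\dd t,
\qquad\text{where}\qquad
K=\sum_{j\in\N}\gamma_jI_j
\]
for some real coefficients $\gamma_j$. In \cite{BM} these are summable, and $K$ is
clearly small for small $T$. Here they are only bounded.

To our knowledge, the only earlier treatment of this case is \cite{BMP}. There, the
Fourier transform of a reference kernel is computed as a distribution. Its Dirac
masses, principal values and regular part are estimated separately. The bounds are
carried over to $k\ne0$ by a theory of kernel multipliers in fractional Sobolev spaces,
and the cubic remainder is handled by a further series of interpolation estimates.

We instead multiply by $e^{-t/T}$ before taking the Fourier transform. This is harmless
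on $(0,T)$, and it turns the symbol of $K$ into the absolutely convergent series
$\sum_j\gamma_j(T^{-1}+i(\omega+\lambda_j))^{-1}$. The triangle inequality bounds this
series by $O(\sqrt T)$. No cancellation is used, so the same bound applies to the
nonlinear remainder. Deriving time-integrated estimates from resolvent bounds is the
method of Kato~\cite{Kato}; see \cite{BP,BBZ} for related estimates in one dimension.

\subsubsection{An ODE prototype for the positive result}

An essential idea, which we take from \cite[Section 4.2]{BMP}, is to let the control
oscillate near a large eigenvalue $\lambda_n$. In that paper, a large constant detuning
produces the directions $\pm i\varphi_k$, and the other directions come from
concatenating such controls.

We allow an arbitrary complex envelope, $v=2\Re(ge^{-i\lambda_nt})$, and let
$n\to\infty$. This is the rotating wave approximation of quantum control (see
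e.g.~\cite{Chambrion}). Only the modes $n$ and $k$ survive, and they obey
\[
G'=g,\qquad z'=-i\lambda_kz+\gamma\,G\overline g ,
\]
where $\gamma\neq0$ and the control $g$ is now complex. This is a rotating variant of
Brockett's nonholonomic integrator~\cite{Brockett}. Along a loop $G=\rho e^{i\theta}$
based at $0$, one finds
\[
z(T)=-i\gamma\int_0^Te^{-i\lambda_k(T-t)}\Big(\theta'+\frac{\lambda_k}2\Big)\rho^2\dd t .
\]
For fixed $\rho\neq0$, this is an affine function of $\theta'$, which maps onto $\C$
when $\lambda_k\ne0$.

\subsubsection{Contributions and borrowed ideas}

The theorems belong to \cite{BMP}. What this note adds is three simplifications.
\begin{itemize}
\item Lemma~\ref{lem:key} and Proposition~\ref{p:expansion} take the place of the
analysis in \cite[Sections 2, 5 and 6]{BMP}.
\item Lemmas~\ref{lem:average} and~\ref{lem:envelope} give all complex directions at
once, with the correct powers of $T$.
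\item One application of Schauder's theorem gives exact controllability and both costs,
with no intermediate control in projection and no differentiation of the end-point map.
\end{itemize}
The remaining ingredients are known, and we reprove them in the form needed. The change
of unknown $e^{-iv\mu}\psi$ is used in \cite{BM,BournissouQuad,BMP}. The use of Bessel's
inequality for boundary sources comes from \cite{BL,BMP}, and the closed-loop estimate
from \cite{BournissouQuad,BMP}. The moment problem is solved in \cite{Haraux} and, with
simultaneous estimates, in \cite{BournissouLin}. Our proof of it uses a smooth cutoff as
in \cite{DL,EZ} and the compactness--uniqueness argument of \cite{BLR}. Recovering lost
directions by an expansion and a fixed point follows Coron and Cr\'epeau~\cite{CC}. The
weak continuity of the end-point map goes back to \cite{BMS}.

\subsection{Plan of the paper}

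Section~\ref{sec:quad} contains the estimates common to both results.
Sections~\ref{sec:negative} and~\ref{sec:positive} treat the negative and the positive
result, and are independent of each other. Appendix~\ref{sec:WP} deals with
well-posedness. Only textbook functional analysis is assumed.

\section{Study of the quadratic expansion}\label{sec:quad}

In this section, $T\in(0,1]$. We first prove a linear estimate, then apply it to the
quadratic form and to the remainder.

\subsection{Elementary identities}

If $f\in H^1(0,1)$, then $\int_0^1f'\varphi_j'=\lambda_jf_j$, and $\sum_jf_j\varphi_j$
converges to $f$ in $H^1$. In particular
$\int_0^1\mu\mu'\varphi_k'=\frac{\lambda_k}2\int_0^1\mu^2\varphi_k$. Parseval's identity
then gives, as in \cite{BM},
\begin{equation}\label{eq:ak}
a_k=\int_0^1\mu'(\mu\varphi_k)'-\frac{\lambda_k}2\int_0^1\mu^2\varphi_k
=\int_0^1(\mu')^2\varphi_k .
\end{equation}
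We will use the continuous antisymmetric bilinear form on $H^1(0,1)$
\begin{equation}\label{eq:B}
B(f,g):=\int_0^1\mu'(fg'-f'g)=\big[\mu'fg\big]_0^1-\int_0^1(2\mu'f'+\mu''f)g .
\end{equation}
Our source terms will be sums of two boundary terms and an $L^2$ function. Accordingly,
let $E$ be the Hilbert space of sequences $F=(F_j)_{j\in\N}$ of the form
\[
F_j=p\,\varphi_j(0)+q\,\varphi_j(1)+f_j,
\qquad p,q\in\C,\quad f\in L^2(0,1),
\]
with $\|F\|_E^2:=|p|^2+|q|^2+\|f\|^2$. The decomposition is unique, as one sees by
letting $j\to\infty$ along even and along odd integers. By the definition and by
\eqref{eq:B},
\begin{equation}\label{eq:E}
\sup_j|F_j|\lesssim\|F\|_E
\qquad\text{and}\qquad
\big\|(B(f,\varphi_j))_j\big\|_E\lesssim\|f\|_{H^1}.
\end{equation}
Hence the real sequences
\begin{equation}\label{eq:beta}
\lambda_j\mu_j=B(1,\varphi_j)
\qquad\text{and}\qquad
\beta_j:=B(\varphi_j,\varphi_k)=-B(\varphi_k,\varphi_j)
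\end{equation}
belong to $E$, and are bounded. So is their product $\gamma_j:=\lambda_j\mu_j\beta_j$
bounded.

\subsection{The main linear estimate}

\begin{lemma}\label{lem:key}
Let $F\in L^2((0,T);E)$. Then $w:=\sum_j(I_jF_j)\varphi_j$ belongs to $C^0([0,T];L^2)$
and
\begin{equation}\label{eq:key1}
\|w\|_{L^\infty L^2}\lesssim\|F\|_{L^2E}.
\end{equation}
If moreover $w(t)\in H^1(0,1)$ for every $t$, then
\begin{equation}\label{eq:key2}
\|B(w,\varphi_k)\|_{L^2(0,T)}\lesssim\sqrt T\,\|F\|_{L^2E}.
\end{equation}
\end{lemma}

\begin{proof}
The functions $e^{i\omega t}$, $\omega\in\pi^2\Z$, are orthogonal on $(0,4/\pi)$, which
contains $(0,T)$. Apply Bessel's inequality to the two boundary components of $F$, and
Cauchy--Schwarz to the third component. For $0\le t_1\le t_2\le T$, this gives
\[
\sum_j\Big|\int_{t_1}^{t_2}e^{i\lambda_js}F_j(s)\dd s\Big|^2
\lesssim\int_{t_1}^{t_2}\|F(s)\|_E^2\dd s .
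\]
Thus \eqref{eq:key1} holds and $t\mapsto e^{iAt}w(t)$ is continuous in $L^2$. Hence so
is $w$.

Next, let $H(t):=e^{-t/T}F(t)$, extended by zero outside $(0,T)$. Let
$\kappa_j(t):=e^{-(T^{-1}+i\lambda_j)t}$ for $t>0$ and $\kappa_j(t):=0$ otherwise. On
$(0,T)$, we have $I_jF_j=e^{t/T}(\kappa_j*H_j)$. Since
$|\omega+\lambda_j|\ge\big|\lambda_j-|\omega|\big|\ge(j\pi-|\omega|^{1/2})^2$, comparison
with an integral yields, for every $\omega\in\R$,
\[
\sum_j|\widehat{\kappa_j}(\omega)|
=\sum_j\frac1{\sqrt{T^{-2}+(\omega+\lambda_j)^2}}
\le2T+\frac1\pi\int_\R\frac{\dd\tau}{\sqrt{T^{-2}+\tau^4}}
\lesssim\sqrt T .
\]
By \eqref{eq:E} and the boundedness of $(\beta_j)$, it follows that, for every $J\in\N$,
\[
\Big|\sum_{j\le J}\beta_j\widehat{\kappa_j}(\omega)\widehat{H_j}(\omega)\Big|
\lesssim\sqrt T\,\|\widehat H(\omega)\|_E .
\]
Plancherel's theorem gives
$\|\sum_{j\le J}\beta_jI_jF_j\|_{L^2(0,T)}\lesssim\sqrt T\|F\|_{L^2E}$. If $w(t)\in H^1$,
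the sum $\sum_{j\le J}\beta_jI_jF_j(t)$ tends to $B(w(t),\varphi_k)$ as $J\to\infty$.
Fatou's lemma then proves \eqref{eq:key2}.
\end{proof}

\subsection{Estimate of the quadratic form}

Given a control $u$, let $\zeta:=\Psi-iv\mu\in C^0([0,T];H^2)$. Since
$I_ju=v-i\lambda_jI_jv$, formula \eqref{eq:Psi} gives $\zeta_j=\lambda_j\mu_jI_jv$. We
define
\[
Kv:=B(\zeta,\varphi_k)=\sum_j\gamma_jI_jv
\qquad\text{and}\qquad
Q(v):=I_k(v\,Kv)(T),
\]
where the series converges for each $t$. Lemma~\ref{lem:key} with $F_j=\lambda_j\mu_jv$
shows that $\|Kv\|\lesssim\sqrt T\|v\|$. Therefore, for primitives $v,\widetilde v$ of
controls,
\begin{equation}\label{eq:Q}
|Q(v)|\lesssim\sqrt T\|v\|^2
\qquad\text{and}\qquad
|Q(v)-Q(\widetilde v)|\lesssim\|v-\widetilde v\|\,(\|v\|+\|\widetilde v\|).
\end{equation}

\subsection{Estimates for the nonlinear system}

\begin{proposition}\label{p:expansion}
Let $\|u\|\le1$ and $D:=|v(T)|\,\big(|v(T)|+\|\psi(T)-1\|\big)$. Then, for all $j\in\N$,
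\begin{align}
\label{eq:exp0}
|\langle\psi(T)-1,\varphi_j\rangle-i\mu_jv(T)|&\lesssim\sqrt T\|v\|+D,\\
\label{eq:exp1}
\|\psi(T)-1-\Psi(T)\|&\lesssim\|u\|\|v\|+D,\\
\label{eq:exp2}
|\langle\psi(T)-1,\varphi_k\rangle+ia_kI_k(v^2)(T)-Q(v)|
&\lesssim\sqrt T\|u\|\|v\|^2+D .
\end{align}
\end{proposition}

\begin{proof}
Let $\phi:=e^{-iv\mu}\psi\in C^0([0,T];H^2)\cap H^1((0,T);L^2)$ and $\xi:=\phi-1$. Since
$\|v\|_{L^\infty}\le\|u\|\le 1$, estimate \eqref{eq:strong} implies
$\|\xi\|_{L^\infty H^1}\lesssim\|u\|$.

\step{1}{The equation for $\xi$.}
By \eqref{eq:psi}, $\partial_t\phi=ie^{-iv\mu}\partial_x^2\psi$. As $\psi(t)\in H^2_N$,
we can integrate by parts without boundary terms:
\begin{align*}
\frac{\mathrm d\phi_j}{\mathrm dt}
&=-i\int_0^1\partial_x\psi\,\partial_x(e^{-iv\mu}\varphi_j)
=-i\int_0^1(\partial_x\phi+iv\mu'\phi)(\varphi_j'-iv\mu'\varphi_j)\\
&=-i\lambda_j\phi_j+vB(\phi,\varphi_j)-iv^2\langle(\mu')^2\phi,\varphi_j\rangle .
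\end{align*}
Now $\xi(0)=0$, $\lambda_j\phi_j=\lambda_j\xi_j$ and $B(1,\varphi_j)=\lambda_j\mu_j$.
Hence $\xi=\zeta+r$, where $r\in C^0([0,T];H^2)$ has coefficients
\[
r_j=I_jF_j,
\qquad
F_j:=vB(\xi,\varphi_j)-iv^2\langle(\mu')^2(1+\xi),\varphi_j\rangle .
\]

\step{2}{Estimates for $\xi$.}
By \eqref{eq:E}, $\|F\|_{L^2E}\lesssim\|u\|\|v\|$. Lemma~\ref{lem:key}, applied to $r$ and
to $\zeta$, gives
\begin{equation}\label{eq:r}
\|r\|_{L^\infty L^2}\lesssim\|u\|\|v\|,
\qquad
\|B(r,\varphi_k)\|\lesssim\sqrt T\|u\|\|v\|,
\qquad
\|\xi\|_{L^\infty L^2}\lesssim\|v\|\le T\|u\| .
\end{equation}
Moreover,
\begin{equation}\label{eq:xij}
|\xi_j(T)|\le\int_0^T|\lambda_j\mu_jv+F_j|\lesssim\sqrt T\|v\| .
\end{equation}
Since $\mu_k=0$, we have $\xi_k=I_kF_k$. By \eqref{eq:ak},
\[
F_k=v\,Kv-ia_kv^2+vB(r,\varphi_k)-iv^2\langle(\mu')^2\xi,\varphi_k\rangle .
\]
Bounding the last two terms in $L^1(0,T)$ by \eqref{eq:r}, we obtain
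\begin{equation}\label{eq:xik}
|\xi_k(T)+ia_kI_k(v^2)(T)-Q(v)|\lesssim\sqrt T\|u\|\|v\|^2 .
\end{equation}

\step{3}{Back to $\psi$.}
We have
\[
\psi-1-(\xi+iv\mu)=(1-e^{-iv\mu})(\psi-1)+(1-e^{-iv\mu}-iv\mu),
\]
and at time $T$ the right-hand side is $O(D)$ in $L^2(0,1)$. Thus \eqref{eq:exp0} follows
from \eqref{eq:xij}. Estimate \eqref{eq:exp1} follows from \eqref{eq:r}, because
$\xi+iv\mu=\Psi+r$. Estimate \eqref{eq:exp2} follows from \eqref{eq:xik}, because
$\mu_k=0$.
\end{proof}

\section{Proof of the negative result}\label{sec:negative}

It only remains to bound $v(T)$ in terms of the final state.

\begin{proof}[Proof of Theorem~\ref{thm:negative}]
Since $a_k\ne0$, some coefficient $\mu_j$ is nonzero. Using \eqref{eq:exp0} for this $j$,
and $|v(T)|\le\sqrt T$ in the first factor of $D$, we get
\[
|v(T)|\lesssim\|\psi(T)-1\|+\sqrt T\|v\|+\sqrt T|v(T)| .
\]
For small $T$, the last term is absorbed in the left-hand side. This closed-loop
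estimate implies $D\lesssim\|\psi(T)-1\|^2+T\|v\|^2$. Furthermore,
$I_k(v^2)(T)=(1+O(T))\|v\|^2$, and $|Q(v)|\lesssim\sqrt T\|v\|^2$ by \eqref{eq:Q}.
Inserting these three facts in \eqref{eq:exp2} gives \eqref{eq:drift}.
\end{proof}

\begin{proof}[Proof of the first item of Theorem~\ref{thm:main}]
Fix $T<T^*$ with $C\sqrt T\le|a_k|$. For $\eps\in(0,1)$, let
\[
\psi^\eps:=\sqrt{1-\eps^2}\,\varphi_0+i\operatorname{sgn}(a_k)\,\eps\,\varphi_k .
\]
This state lies in $H^2_N\cap\sphere$, also when $k=0$. It satisfies
$\|\psi^\eps-1\|^2\le2\eps^2$ and tends to $\varphi_0$ in $H^2$ as $\eps\to0$. If
$\psi(T)=\psi^\eps$ with $\|u\|\le1$, taking the imaginary part in \eqref{eq:drift} gives
\[
\eps+|a_k|\|v\|^2\le|a_k|\|v\|^2+2C\eps^2 .
\]
This is false for small $\eps$.
\end{proof}

\section{Proof of the positive result}\label{sec:positive}

We now assume $a_k=0$ and \eqref{eq:hyp}, and we take $T\in(0,1]$. We construct a right
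inverse for the linear term, then an approximate one for the quadratic term, and combine
them in a fixed-point argument.

By \eqref{eq:B} and \eqref{eq:beta},
$\lambda_j\mu_j=\sqrt2\,((-1)^j\mu'(1)-\mu'(0))+o(1)$. So \eqref{eq:hyp} forces
$\mu'(1)\ne\pm\mu'(0)$. In particular $\int_0^1(\mu')^2>0$, and \eqref{eq:ak} shows that
$k\ge1$. In the same way, $\beta_j=-2((-1)^{j+k}\mu'(1)-\mu'(0))+o(1)$. Consequently,
\begin{equation}\label{eq:gamma}
\gamma:=\lim_{n\to\infty,\ n\text{ even}}\gamma_n
\quad\text{exists and is nonzero.}
\end{equation}

\subsection{Inverting the linearized system}

Consider the real vector space $Y:=\{y\in H^2_N\mid\Re y_0=0,\ y_k=0\}$ and set
$Lu:=\Psi(T)$. By \eqref{eq:Psi},
\begin{equation}\label{eq:L}
(Lu)_j=i\mu_je^{-i\lambda_jT}\int_0^Tu(t)e^{i\lambda_jt}\dd t .
\end{equation}
Thus $Lu\in Y$. Since $\mu_0\ne0$, the equality $Lu=0$ implies $v(T)=0$.

\begin{proposition}\label{p:R}
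There is an $\R$-linear map $R:Y\to L^2((0,T);\R)$ such that the control $u=Ry$ satisfies
\[
Lu=y,\qquad\|u\|\le C_T\|y\|_{H^2},\qquad\|v\|+|v(T)|\le C_T\|y\| .
\]
\end{proposition}

\begin{proof}
For $l\in\Z$, let $\omega_l:=\pi^2l|l|$. Let $h^m$ be the space of sequences
$b=(b_l)_{l\in\Z}$ with finite norm $\|(\langle l\rangle^mb_l)_l\|_{\ell^2}$. For
$b\in\ell^2$, put $Sb(t):=\sum_lb_le^{-i\omega_lt}$. Orthogonality on $(0,4/\pi)$ gives
$\|Sb\|\lesssim\|b\|_{\ell^2}$. Fix $\eta\in C_c^\infty(0,T)$ with $\eta\ge0$ and
$\int\eta=1$. For $j\in\Z$,
\begin{equation}\label{eq:M}
\int_0^T\eta\,(Sb)\,e^{i\omega_jt}\dd t=b_j+(Mb)_j,
\qquad\text{where}\qquad
(Mb)_j:=\sum_{l\ne j}\widehat\eta(\omega_l-\omega_j)b_l .
\end{equation}
For $l\ne j$ we have $|\omega_l-\omega_j|\ge|j|+|l|$, so
$|\widehat\eta(\omega_l-\omega_j)|\le C_T\langle j\rangle^{-3}\langle l\rangle^{-3}$. Hence
$M$ is bounded from $h^{-2}$ to $h^2$, and is compact on $\ell^2$.

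\step{1}{$\Id+M$ is invertible on $\ell^2$.}
Let $b$ be in its kernel, which has finite dimension. By \eqref{eq:M},
$\int\eta|Sb|^2=0$, so $Sb$ vanishes on the open set $\{\eta>0\}$. As $b=-Mb\in h^2$, the
sequence $b':=(-i\omega_lb_l)_l$ is in $\ell^2$, and $Sb'=(Sb)'$ vanishes on the same
set. By \eqref{eq:M}, $b'$ is in the kernel too. A nonzero kernel would therefore contain
an eigenvector of $b\mapsto b'$. The $\omega_l$ are distinct, so for this eigenvector $Sb$
would be a single exponential, which vanishes nowhere. Thus the kernel is trivial, and
the Fredholm alternative applies.

\step{2}{Construction of $R$.}
Given $y\in Y$, let $d_k:=0$ and $d_j:=e^{i\lambda_jT}y_j/(i\mu_j)$ for
$j\in\N\setminus\{k\}$. Since $d_0$ is real, we may set $d_{-j}:=\overline{d_j}$. By
\eqref{eq:hyp}, $\|d\|_{\ell^2}\lesssim\|y\|_{H^2}$ and $\|d\|_{h^{-2}}\lesssim\|y\|$. Hence
\[
b:=(\Id+M)^{-1}d=d-(\Id+M)^{-1}Md
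\]
satisfies $\|b\|_{\ell^2}\le C_T\|y\|_{H^2}$ and $\|b\|_{h^{-2}}\le C_T\|y\|$. The function
$\eta\,Sb$ has the moments $d_j$ in \eqref{eq:M}. So does its complex conjugate, by the
symmetry of $d$. Therefore $Ry:=\Re(\eta\,Sb)$ satisfies $LRy=y$ and
$\|Ry\|\le C_T\|y\|_{H^2}$.

Finally, $Sb=b_0+g'$ with $g:=\sum_{l\ne0}i\omega_l^{-1}b_le^{-i\omega_lt}$, and
$|b_0|+\|g\|\lesssim\|b\|_{h^{-2}}$. The primitive of $\eta\,Sb$ is
$\eta g+\int_0^t(b_0\eta-\eta'g)$. Since $\eta(T)=0$, the last estimate follows.
\end{proof}

\subsection{Approximate motions in the lost direction}

We first compute the effect of a resonant control with a general envelope.

\begin{lemma}\label{lem:average}
Let $G\in C_c^\infty((0,T);\C)$ and $n\ge1$. Let
$v^n:=G'e^{-i\lambda_nt}+\overline{G'}e^{i\lambda_nt}$ and $u^n:=(v^n)'$. Then
\[
\|Lu^n\|_{H^2}\lesssim n^{-1/2}\|G\|_{C^4}
\qquad\text{and}\qquad
\big|Q(v^n)-\gamma_nI_k(G\overline{G'})(T)\big|\lesssim n^{-1/2}\|G\|_{C^2}^2 .
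\]
\end{lemma}

\begin{proof}
The integral $\int_0^Tv^ne^{i\lambda_jt}\dd t$ is a sum of two terms, with frequencies
$\lambda_j\mp\lambda_n$. If such a frequency is zero, the term is $\int_0^TG'=0$.
Otherwise its modulus is at least $j+n$, and we integrate by parts three times. With
\eqref{eq:L} and $|\mu_j|\lesssim\langle j\rangle^{-2}$, this gives
\[
\langle j\rangle^2|(Lu^n)_j|
\lesssim\lambda_j\Big|\int_0^Tv^ne^{i\lambda_jt}\dd t\Big|
\lesssim\frac{\|G\|_{C^4}}{j+n}.
\]
Summing the squares proves the first estimate.

In the series for $Kv^n$, the resonant term is
$\gamma_nI_n(G'e^{-i\lambda_nt})=\gamma_nGe^{-i\lambda_nt}$. After one integration by
parts, every other term is $O(\|G\|_{C^2}/|\lambda_j\mp\lambda_n|)$, uniformly in $t$.
Since $\lambda_j+\lambda_n\ge|\lambda_j-\lambda_n|\ge n^{1/2}|j-n|^{3/2}$, these terms add
up to $O(n^{-1/2}\|G\|_{C^2})$. Hence, uniformly on $[0,T]$,
\[
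v^n\,Kv^n=\gamma_nG\overline{G'}+\gamma_nGG'e^{-2i\lambda_nt}
+O(n^{-1/2}\|G\|_{C^2}^2).
\]
By one more integration by parts, the middle term contributes
$O(\lambda_n^{-1}\|G\|_{C^2}^2)$ to $Q(v^n)$.
\end{proof}

We now choose the envelope. To keep track of the powers of $T$ in \eqref{eq:cost2}, we
equip the real vector space $\C$ with the norm
\[
|z|_T:=T^{-2}|\Re z|+T^{-1}|\Im z|,
\]
and we denote its unit sphere by $\Sigma$.

\begin{lemma}\label{lem:envelope}
There is $T^*\in(0,1]$ such that, for $T<T^*$, there is a map $z\mapsto G_z$ from $\Sigma$
to $C_c^\infty((0,T);\C)$, continuous for the $C^4$ norm, with
\[
\gamma\,I_k(G_z\overline{G_z'})(T)=z
\qquad\text{and}\qquad
\|G_z'\|\lesssim1 .
\]
\end{lemma}

\begin{proof}
Fix a nonzero $\chi\in C_c^\infty((0,1);\R)$ and write $\tau=1-t/T$. For $p,q\in\R$, let
$G:=\rho e^{i\theta}$, where
\[
\rho(t):=\sqrt T\chi(\tau),
\qquad
\theta(0):=0,
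\qquad
\theta'(t):=-\frac{\lambda_k}2-\frac{p+q\tau}{\gamma T}.
\]
Then $G\overline{G'}=\frac12(\rho^2)'-i\theta'\rho^2$. Integrating the first term by parts,
\[
\gamma\,I_k(G\overline{G'})(T)
=-i\gamma\,I_k\Big(\Big(\theta'+\frac{\lambda_k}2\Big)\rho^2\Big)(T)
=iT\int_0^1e^{-i\lambda_kT\tau}(p+q\tau)\chi^2\dd\tau .
\]
Recall that $\lambda_k\ne0$. The right-hand side equals $z$ if and only if
\[
\int_0^1\cos(\lambda_kT\tau)\,(p+q\tau)\chi^2\dd\tau=\frac{\Im z}T
\quad\text{and}\quad
\int_0^1\frac{\sin(\lambda_kT\tau)}{\lambda_kT}\,(p+q\tau)\chi^2\dd\tau
=\frac{\Re z}{\lambda_kT^2}.
\]
As $T\to0$, the matrix of this system in $(p,q)$ tends to the Gram matrix of the functions
$1$ and $\tau$ in $L^2(\chi^2\dd\tau)$, which is invertible. So, for small $T$, the system
has a solution which is linear in $z$ and satisfies $|p|+|q|\lesssim|z|_T=1$. This defines
$G_z$. Finally $\|\rho'\|\lesssim1$, $\|\rho\|\lesssim T$ and $|\theta'|\lesssim T^{-1}$, so
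$\|G_z'\|\lesssim1$.
\end{proof}

\begin{proposition}\label{p:U}
There is $C_1>0$ such that, for $T<T^*$, there is a continuous map $z\mapsto U_z$ from
$\C$ to $L^2((0,T);\R)$ with $LU_z=0$ and
\[
|Q(V_z)-z|_T\le\tfrac14|z|_T,
\qquad
\|V_z\|\le C_1|z|_T^{1/2},
\qquad
\|U_z\|\le C_T|z|_T^{1/2},
\]
where $V_z(t):=\int_0^tU_z$. In particular, $V_z(T)=0$.
\end{proposition}

\begin{proof}
For $z\in\Sigma$, let $u^n$ be the control of Lemma~\ref{lem:average} with $G=G_z$, and set
$U_z:=u^n-RLu^n$. Then $LU_z=0$, and $z\mapsto U_z$ is continuous, hence bounded, on the
compact set $\Sigma$.

Let $n\to\infty$ along even integers, with $T$ fixed. The $G_z$ are bounded in $C^4$. So
Lemma~\ref{lem:average}, Proposition~\ref{p:R} and \eqref{eq:gamma} give
$\|V_z-v^n\|\to0$ and $Q(v^n)\to z$, uniformly on $\Sigma$. Since
$\|v^n\|\le2\|G_z'\|\lesssim1$, estimate \eqref{eq:Q} shows that $Q(V_z)\to z$ uniformly as
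well. Fixing a large even $n$, depending on $T$, we obtain all the claims on $\Sigma$. We
extend the map to $\C$ by $U_{c^2z}:=c\,U_z$ for $c\ge0$ and $z\in\Sigma$.
\end{proof}

\subsection{Nonlinear control and cost estimates}

We use Schauder's theorem in the following form: a continuous map from a nonempty compact
convex subset of a Banach space into itself has a fixed point.

\begin{proof}[Proof of Theorem~\ref{thm:positive}]
Fix $T<T^*$. Let $\Pi f:=f-(\Re f_0)\varphi_0-f_k\varphi_k$. This projection is
bounded in $L^2$ and in $H^2$, maps $H^2_N$ onto $Y$, and satisfies $\Pi\varphi_0=0$. Let
$\Lambda\ge1$ be a large number, to be chosen depending only on $T$, $\mu$ and $k$. In
Step~1, the constants $C_T$ do not depend on $\Lambda$. Given the target $\psi^*$, set
\[
y^*:=\Pi\psi^*,
\qquad
z^*:=\langle\psi^*,\varphi_k\rangle,
\qquad
s:=|z^*|_T^{1/2}+\Lambda\|y^*\|,
\qquad
\sigma:=s+\|y^*\|_{H^2}.
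\]
We take $\delta$ so small that $\sigma\le\Lambda^{-2}$. The set
\[
\mathcal K:=\big\{(y,z)\in Y\times\C\ \big|\
\|y\|_{H^2}\le2\sigma,\quad\|y\|\le2s/\Lambda,\quad|z|_T\le4s^2\big\}
\]
is nonempty, convex, closed and bounded in $H^2\times\C$. By Rellich's theorem, it is
compact in $L^2\times\C$. For $(y,z)\in\mathcal K$, let $\psi$ be the solution of
\eqref{eq:psi} with the control $u:=U_z+Ry$, and define
\[
\mathcal F(y,z):=\big(y^*+y-\Pi\psi(T),\ z^*+z-\psi_k(T)\big)\in Y\times\C .
\]

\step{1}{$\mathcal F$ maps $\mathcal K$ into itself.}
By Propositions~\ref{p:R} and~\ref{p:U}, $\Psi(T)=y$ and
\begin{equation}\label{eq:size}
\|u\|\le C_T\sigma,
\qquad
\|V_z\|\le2C_1s,
\qquad
\|v-V_z\|+|v(T)|\le C_Ts/\Lambda .
\end{equation}
In particular $\|v\|\le C_Ts$, and $\|u\|\le1$ if $\Lambda$ is large. By \eqref{eq:strong},
$D\lesssim\|u\|\,|v(T)|$. Thus \eqref{eq:strong} and \eqref{eq:exp1} give
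\[
\|\psi(T)-1-y\|_{H^2}\le C_T\sigma^2
\qquad\text{and}\qquad
\|\psi(T)-1-y\|\le C_T\sigma s .
\]
The second bound implies $\|\psi(T)-1\|\le C_Ts$, hence $D\le C_Ts^2/\Lambda$. Since $a_k=0$
and $k\ge1$, estimates \eqref{eq:exp2} and \eqref{eq:Q} now give
\[
|\psi_k(T)-Q(V_z)|\le C_T\sigma s^2+C_Ts^2/\Lambda .
\]
Recall that $|Q(V_z)-z|_T\le s^2$ and $\sigma\le\Lambda^{-2}$. Altogether,
\[
\|\Pi\psi(T)-y\|_{H^2}\le\frac{C_T}{\Lambda}\,\sigma,
\qquad
\|\Pi\psi(T)-y\|\le\frac{C_T}\Lambda\,\frac s\Lambda,
\qquad
|\psi_k(T)-z|_T\le\Big(1+\frac{C_T}\Lambda\Big)s^2 .
\]
We fix $\Lambda$ larger than all the constants $C_T$ of this step. Since
$\|y^*\|_{H^2}\le\sigma$, $\|y^*\|\le s/\Lambda$ and $|z^*|_T\le s^2$, we obtain
$\mathcal F(y,z)\in\mathcal K$.

\step{2}{$\mathcal F$ is continuous for the topology of $L^2\times\C$.}
Let $(y^m,z^m)\to(y,z)$ in $\mathcal K$. Then $y^m\rightharpoonup y$ weakly in $H^2$, so the
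corresponding controls converge weakly to $u$ in $L^2(0,T)$. By \eqref{eq:strong} and
\eqref{eq:psi}, the solutions $\psi^m$ are bounded in $L^\infty H^2\cap H^1L^2$. By Ascoli's
theorem, they form a relatively compact subset of $C^0([0,T];L^2)$. Passing to the weak
limit in Duhamel's formula shows that any limit point is a mild solution with control
$u$. By uniqueness, $\psi^m(T)\to\psi(T)$ in $L^2$.

\step{3}{Conclusion.}
Let $(y,z)$ be a fixed point of $\mathcal F$. Then $\Pi\psi(T)=\Pi\psi^*$ and
$\psi_k(T)=z^*$. Both $\psi(T)$ and $\psi^*$ lie on $\sphere$, so the numbers
$\Re\langle\psi(T),\varphi_0\rangle$ and $\Re\langle\psi^*,\varphi_0\rangle$ have the same
square. For small $\delta$, both are close to $1$. Hence $\psi(T)=\psi^*$.

By \eqref{eq:size} and the choice of $\Lambda$, we have $\|u\|\le C_T\sigma$ and
$\|v\|\le(2C_1+1)s$. Since $y^*=\Pi(\psi^*-\varphi_0)$ and $C_1$ does not depend on $T$,
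these bounds imply \eqref{eq:cost1} and \eqref{eq:cost2}.
\end{proof}

\begin{proof}[Proof of the second item of Theorem~\ref{thm:main}]
Let $T,\eps>0$ and $0<T'<\min(T,T^*)$. The zero control keeps the state at $\varphi_0$ on
$[0,T-T']$. We then apply Theorem~\ref{thm:positive} in time $T'$. By \eqref{eq:cost1},
$\|u\|\le\eps$ when the target is close enough to $\varphi_0$ in $H^2$.
\end{proof}

\appendix

\section{Classical well-posedness estimates}\label{sec:WP}

We prove Proposition~\ref{p:WP} by the argument of \cite{BL}. It uses only the first part
of Lemma~\ref{lem:key}, whose proof does not rely on Proposition~\ref{p:WP}.

Let $\mathcal Df(t):=i\int_0^te^{-iA(t-s)}f(s)\dd s$. A mild solution is a solution of
$\psi=1+\mathcal D(u\mu\psi)$. It is unique in $C^0([0,T];L^2)$ by Gr\"onwall's lemma.

For $f\in H^2(0,1)$, we have $\lambda_jf_j=[f'\varphi_j]_0^1-(f'')_j$, so
$\|(\lambda_jf_j)_j\|_E\lesssim\|f\|_{H^2}$. By \eqref{eq:key1}, $\mathcal D$ is therefore
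bounded from $L^2((0,T);H^2)$ to $C^0([0,T];H^2_N)$, uniformly for $T\le1$. As $H^2(0,1)$ is
an algebra, there is $C_0=C_0(\mu)$ such that, for $T\le1$,
\begin{equation}\label{eq:smoothing}
\|\mathcal D(u\mu f)\|_{L^\infty H^2}\le C_0\|u\|\,\|f\|_{L^\infty H^2}.
\end{equation}
Cut $[0,T]$ into finitely many intervals of length at most $1$, on each of which
$C_0\|u\|\le\frac12$. On each interval in turn, the contraction principle gives a solution
which is continuous with values in $H^2_N$, and is bounded by a fixed multiple of its
initial $H^2$ norm. Likewise, $\Psi=\mathcal D(u\mu)$ is continuous with values in $H^2_N$.
The equation then gives $\psi\in H^1((0,T);L^2)$. Since $u\mu$ is real, it also gives
$\frac{\mathrm d}{\mathrm dt}\|\psi\|^2=0$.

If $T\le1$ and $\|u\|\le1$, at most $1+4C_0^2$ intervals are needed, so
$\|\psi\|_{L^\infty H^2}\lesssim1$. We obtain \eqref{eq:strong} by applying
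\eqref{eq:smoothing} to $\psi-1=\mathcal D(u\mu\psi)$, and then to
$\psi-1-\Psi=\mathcal D(u\mu(\psi-1))$. \qed

\end{document}
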